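\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
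\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\step}[1]{\par\medskip\textsl{Step} #1.\ }
\newcommand{\heading}[1]{\par\vspace{0.5cm}{\textbf{\sffamily #1}}}

\title[Polarized log Calabi--Yau fibrations and Wronskians]
{Boundedness of Polarized Log Calabi--Yau Fibrations via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that log Calabi--Yau fibrations with a bounded base, a
polarization of bounded volume on the general fiber, and fixed natural invariants
form a log bounded family. This was proved in codimension one by Jiang, Jiao and
M.~Zhu, and in general by H.~Zhu. Both proofs bound a map from the base to a moduli
space; ours uses no moduli space. We normalize the polarization by the determinant of
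its direct image, and a Wronskian shows that the result becomes effective after a
bounded twist from the base.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $k$ is algebraically closed of characteristic zero. An
\textit{integral divisor} is a $\bQ$-Cartier Weil divisor, possibly neither Cartier
nor effective.
\vspace*{10pt}

Calabi--Yau fibrations are among the expected end products of the minimal model
program, and one would like to know when they form bounded families. Over a point,
Birkar \cite{Bir23} showed that a polarization of bounded volume is enough. Over a
bounded base one must also bound the canonical class from above. Without a boundary,
the result is the following.

\begin{thm}\label{thm:toy}
Fix $d\in\bN$ and $v,r,\epsilon>0$. The projective $\epsilon$-lc varieties $X$ of
dimension $d$ that carry the following data form a bounded family:
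\begin{enumerate}
\item a contraction $f\colon X\to Z$ with $K_X\sim_{\bQ,Z}0$,
\item an integral divisor $A$, ample over $Z$, of volume at most $v$ on the general
fiber, and
\item a very ample divisor $H$ on $Z$ with $H^{\dim Z}\le r$ and $f^*H-K_X$
pseudo-effective.
\end{enumerate}
\end{thm}

The difficulty is that $A$ is controlled only on the general fiber, whereas
boundedness requires a polarization of bounded volume on the whole of $X$.

\heading{Polarized log Calabi--Yau fibrations.}
For pairs we use the terminology of Jiang, Jiao and M.~Zhu \cite{JJZ}.

\begin{definition}\label{def:main}
Let $d\in\bN$, $v,r,\epsilon>0$ and $\Phi\subset[0,1]$. A \textit{weak
$(d,\Phi,v,r,\epsilon)$-polarized log Calabi--Yau fibration}
$f\colon((X,B),A)\to(Z,H)$ is given by
\begin{enumerate}
\item a projective $\epsilon$-lc pair $(X,B)$ of dimension $d$ with coefficients in
$\Phi$,
\item a contraction $f\colon X\to Z$ with $K_X+B\sim_{\bR}f^*N$ for an
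$\bR$-Cartier $\bR$-divisor $N$,
\item an integral divisor $A$, ample over $Z$, with $\vol(A|_F)\le v$ on the general
fiber $F$, and
\item a very ample divisor $H\ge0$ on $Z$ with $H^{\dim Z}\le r$ and $H-N$
pseudo-effective.
\end{enumerate}
\end{definition}

\heading{Boundedness of polarized log Calabi--Yau fibrations.}
The purpose of this paper is to give a simpler proof of the next theorem. Theorem
\ref{thm:toy} is its case $B=0$.

\begin{thm}\label{thm:main}
Fix $d\in\bN$, $v,r,\epsilon>0$ and a finite set $\Phi\subset[0,1]\cap\bQ$. As
$f\colon((X,B),A)\to(Z,H)$ runs through the weak $(d,\Phi,v,r,\epsilon)$-polarized
log Calabi--Yau fibrations, the pairs $(X,B+f^*H)$ form a log bounded family.
\end{thm}

Boundedness in codimension one, conjectured for $B=0$ by Birkar and Hacon, is
\cite[Theorem 1.4]{JJZ}. Boundedness itself is \cite[Theorem 1.7]{JJZ} under the
extra hypothesis $\Supp R^1f_*\cO_X\subsetneq Z$. The proof there combines Birkar's
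moduli of polarized Calabi--Yau pairs with a family of maximal variation, from which
it builds a new polarization. It then uses weak semistable reduction and invariance of
plurigenera to bound a volume. The statement for real coefficients in
\cite[Theorem 1.5]{JJZ} is deduced from \cite[Theorem 1.4]{JJZ} by a separate
argument, which we do not revisit.

H.~Zhu \cite{Zhu26}, working over $\mathbb C$, removed the extra hypothesis and so
answered \cite[Question 1.6]{JJZ}. His proof starts from the case $\dim Z=1$, taken
from Hashizume and Hattori \cite{HH25}. It then bounds maps from open subsets of $Z$
to the moduli stack of \cite{Jia23}, using a compactification of that stack and the
work of Kov\'acs and Lieblich \cite{KL10} on the Shafarevich problem.

Our proof needs no moduli space, no semistable reduction and no separate boundedness
theorem over curves. In their place it has one elementary lemma on Wronskians. Apart
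from standard tools, boundedness in codimension one then rests only on two theorems of
\cite{Bir23} about polarized varieties and on a global generation theorem of Popa and
Schnell \cite{PS14}.

\heading{Sketch of proof.}
Replace $A$ by a bounded multiple that is birational on $F$. Then $E=f_*\cO_X(A)$ has
bounded rank $\rho$. Ignoring a subset of $Z$ of codimension two, put
\[
L=\rho A-f^*\det E,
\]
and let $t\ge0$ be the least integer for which a multiple of $L+tf^*H$ has a section.
By \cite{PS14}, the system $|L+(t+c)f^*H|$ is birational on $F$ for a constant $c$.
Use its sections as coordinates along the fibers, and take the Wronskian of a basis of
$E$ in these coordinates. This produces a section of a multiple of
\[
L+\tfrac{b}{b+1}(t+c')f^*H,
\]
where $b$ and $c'$ are bounded. Since $\frac b{b+1}<1$, the minimality of $t$ bounds
$t$.

A divisor $J\in|L+(t+c)f^*H|$ has bounded top self-intersection over a general curve
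in $Z$, again by \cite{PS14}. After some flops $J$ is nef over $Z$, and induction on
$\dim Z$ turns it into a nef and big divisor of bounded volume. By \cite{Bir23} the
flopped model is bounded. On the generic fiber, $J$ is linearly equivalent to a
multiple of $A$, whereas the polarization of \cite{JJZ} is only numerically equivalent
to one. For this reason finiteness of ample models recovers $X$ with no hypothesis on
$R^1f_*\cO_X$.

Several ideas are borrowed. Normalizing by a determinant and improving a minimal twist
come from Viehweg's positivity theory \cite{Vie95}. Wronskians in several variables
are classical, see for instance \cite{Rot55}, and Birkar \cite{Bir26} has recently
used determinants of jet maps to mark divisors on jet stable polarized varieties. The
induction in Proposition \ref{prop:criterion} adapts the nef threshold argument of
\cite[Theorem 4.1]{Bir22} and \cite[\S3.2]{Jia23}. The passage from the flopped model
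to $X$ follows the plan of \cite[\S5]{JJZ}, with proofs included. Our contribution is
the construction of $J$.

\heading{Structure of the paper.}
Section \ref{sec:prelim} states the results we quote and two consequences of them.
Section \ref{sec:codim1} proves boundedness in codimension one. Section
\ref{sec:full} completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
We follow \cite{KM98,BCHM10} for pairs and their models. A pair is $\epsilon$-lc if
all its log discrepancies are at least $\epsilon$.
\begin{enumerate}
\item A \textit{contraction} is a projective morphism $f\colon X\to Z$ of normal
varieties with $f_*\cO_X=\cO_Z$. We always write $F$ for a general fiber, and
\[
d=\dim X,\qquad e=\dim Z,\qquad n=\dim F=d-e.
\]
The values $n=0$ and $e=0$ are allowed; a top self-intersection on a point is $1$.
\item A subscript denotes restriction to a subvariety or strict transform on a
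birational model.
\item A $\bQ$-divisor is \textit{$\bQ$-effective} if it is $\bQ$-linearly equivalent
to an effective $\bQ$-divisor.
\item The set $\Phi\subset[0,1]\cap\bQ$ is finite, and $0<\epsilon\le\frac12$. A
number is \textit{bounded} if it has an upper bound depending only on the data fixed
in the statement at hand.
\item A set of pairs $(X,B)$ of dimension $d$ is \textit{log bounded} if the couples
$(X,\Supp B)$ are fibers of finitely many projective families of finite type.
Equivalently, each $X$ has a very ample divisor $\Lambda$ with $\Lambda^d$ and
$\Supp B\cdot\Lambda^{d-1}$ bounded.
\end{enumerate}

\subsection{Hyperplane sections}\label{sec:cut}
The following class is convenient for induction.

\begin{definition}
Let $r\in\bN$. A \textit{$(d,\Phi,r,\epsilon)$-fibration} $f\colon(X,B)\to(Z,H)$ is a
contraction from a projective $\epsilon$-lc pair of dimension $d$ with coefficients in
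$\Phi$, such that $K_X+B\sim_{\bQ}f^*N$, the divisor $H\ge0$ is very ample,
$H^e\le r$, and $rH-N$ is big.
\end{definition}

In Theorem \ref{thm:main} we may assume that $r\ge2$ is an integer. As $K_X+B$ is a
$\bQ$-divisor, we may also assume $K_X+B\sim_{\bQ}f^*N$, without changing the
numerical class of $N$. So the fibrations in that theorem are
$(d,\Phi,r,\epsilon)$-fibrations.

Given a $(d,\Phi,r,\epsilon)$-fibration with $e\ge1$, let $Z'$ be a general member of
$|H|$ if $e\ge2$, and a general point if $e=1$. Put $G=f^*Z'$. By Bertini's theorem
and adjunction, $(G,B_G)\to(Z',H_{Z'})$ is a $(d-1,\Phi,r+1,\epsilon)$-fibration, and
its general fibers are general fibers of $f$. A given integral divisor on $X$
restricts to an integral divisor on $G$.

\subsection{Polarized pairs}

\begin{thm}[{\cite[Theorems 1.1 and 1.5]{Bir23}}]\label{thm:birkar}
Fix $d\in\bN$ and $\epsilon,\delta,v>0$. Let $(X,B)$ be a projective $\epsilon$-lc
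pair of dimension $d$, and $P$ a nef and big integral divisor.
\begin{enumerate}
\item If $P-(K_X+B)$ is pseudo-effective, then $|mP|$ is birational for some $m$
depending only on $d,\epsilon$.
\item The pairs $(X,B+P)$ for which $P\ge0$, the nonzero coefficients of $B$ are at
least $\delta$, $K_X+B$ is nef and $\vol(K_X+B+P)\le v$ are log bounded.
\end{enumerate}
\end{thm}

Part (1) is stated in \cite{Bir23} for $B=0$; apply that case to a small
$\bQ$-factorialization. We use the theorem in the following form.

\begin{lem}\label{lem:absolute}
Fix $d\in\bN$ and $\epsilon,\delta,v>0$. Let $(X,B)$ be a projective $\epsilon$-lc
pair of dimension $d$, with nonzero coefficients at least $\delta$ and $K_X+B$ nef.
Let $P$ be a nef and big integral divisor with $P^d\le v$ and $P-(K_X+B)$
pseudo-effective. Then:
\begin{enumerate}
\item there is a very ample $\Lambda$ such that $\Lambda^d$ and
$\Supp B\cdot\Lambda^{d-1}$ are bounded and $\Lambda-P$ is pseudo-effective;
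\item there is a bounded $q\in\bN$ such that $(X,B+\frac1qD)$ is klt for every
$\bQ$-Cartier $\bQ$-divisor $D\ge0$ with $P-D$ pseudo-effective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $m$ from Theorem \ref{thm:birkar}(1) and a general $P'\in|mP|$. On a
resolution $\pi\colon W\to X$ of this linear system we have $\pi^*P'\ge Q$, where $Q$
is a reduced member of a free birational linear system. Since
$\vol(K_X+B+P')\le(m+1)^dv$, the pair $(X,B+P')$ is log bounded. So there is a very
ample $\Lambda$, with $\Lambda^d$ and $\Supp B\cdot\Lambda^{d-1}$ bounded, such that a
member of $|\Lambda|$ contains $\Supp P'$, and hence $\pi_*Q$.

We have $Q^d\ge1$ and $Q^{d-1}\cdot\pi^*P\le m^{d-1}v$. By Siu's inequality
\cite[Theorem 2.2.15]{Laz04}, $aQ-\pi^*P$ is big for a fixed integer $a>dm^{d-1}v$.
Thus $a\Lambda-P$ is $\bQ$-effective, and we replace $\Lambda$ by $a\Lambda$.

(2) Resolving in families, we find a log resolution $\pi\colon W\to X$ of $(X,B)$ and
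a very ample $\Lambda'$ on $W$ with $c=\pi^*\Lambda\cdot\Lambda'^{d-1}$ bounded. At
every point, the multiplicity of $\pi^*D$ is at most
$\pi^*D\cdot\Lambda'^{d-1}\le c$, so $(W,\frac1c\pi^*D)$ is lc. Moreover
$\pi^*(K_X+B)\le K_W+(1-\epsilon)\Sigma$ for a reduced simple normal crossing divisor
$\Sigma$. By convexity $(W,(1-\epsilon)\Sigma+\frac\epsilon c\pi^*D)$ is lc, hence so
is $(X,B+\frac\epsilon cD)$. Take $q>c/\epsilon$.
\end{proof}

\subsection{Direct images}

\begin{thm}[{\cite[Variant 1.6]{PS14}}]\label{thm:PS}
Let $g\colon W\to Z$ be a morphism of projective varieties, $(W,\Delta)$ an lc pair,
$H$ a very ample divisor on $Z$, and $q\ge1$ an integer. If $G$ is a Cartier divisor
with $G\sim_{\bQ}q(K_W+\Delta+g^*H)$, then $g_*\cO_W(G)\otimes\cO_Z(lH)$ is globally
generated for all $l\ge q\dim Z$.
\end{thm}

\subsection{Minimal models}

\begin{lem}\label{lem:cone}
Let $f\colon X\to Z$ be a contraction of projective varieties and $H$ a very ample
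divisor on $Z$. Let $(X,\Delta)$ be a pair that is lc outside finitely many fibers,
with $K_X+\Delta$ nef over $Z$. Then $K_X+\Delta+2df^*H$ is nef.
\end{lem}

\begin{proof}
By the cone theorem \cite[Theorem 1.1]{Fuj11}, $\overline{NE}(X)$ is generated by its
$(K_X+\Delta)$-nonnegative part, by the image of the cone of curves of the non-lc
locus, and by curves $C$ with $0<-(K_X+\Delta)\cdot C\le2d$. The non-lc locus lies in
finitely many fibers, where $K_X+\Delta$ is nef. The curves $C$ do not lie in fibers,
so $f^*H\cdot C\ge1$.
\end{proof}

The remaining results are used only in Section \ref{sec:full}.

\begin{thm}\label{thm:mmp}
Let $X\to Z$ be a contraction of quasi-projective varieties, and $(X,B)$ a klt pair.
\begin{enumerate}
\item If $B$ is a $\bQ$-divisor and $K_X+B\equiv_Z0$, then $K_X+B\sim_{\bQ,Z}0$
\cite[Corollary 1.6]{HX16}.
\item If in {\rm(1)} the variety $Z$ is projective, then $(Z,\Delta)$ is klt for some
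$\bQ$-divisor $\Delta\ge0$ \cite[Theorem 0.2]{Amb05}.
\item The pair $(X,B)$ has a good minimal model over $Z$ if $K_X+B$ is big over $Z$
\cite{BCHM10}, or if it has one over a dense open subset of $Z$
{\rm(}\cite[Theorem 1.1]{HX13}, and \cite[Theorem 1.2]{Has19} for real
coefficients{\rm)}.
\item Let $\Pi$ be a rational polytope of klt boundaries on $X$, each of which has a
good minimal model over $Z$. Then only finitely many rational maps occur as the ample
model over $Z$ of some $K_X+\Delta$ with $\Delta\in\Pi$
{\rm(}\cite[Theorem 5.1]{MZ23}, see also \cite[Theorem 2.10.3]{Kaw24}{\rm)}.
\end{enumerate}
\end{thm}

\begin{lem}[{\cite[Lemma 2.24]{Bir19}}]\label{lem:index}
Given a bounded set of couples, there is $I\in\bN$ with the following property. If $X$
is klt, $D\ge0$ is an integral divisor and $(X,\Supp D)$ lies in the set, then $IK_X$
and $ID$ are Cartier.
\end{lem}

\section{Polarized log Calabi--Yau fibrations: codimension one}\label{sec:codim1}

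This section proves the following precise form of boundedness in codimension one.

\begin{thm}\label{thm:codim1}
For every fibration $f\colon((X,B),A)\to(Z,H)$ as in Theorem \ref{thm:main}, there are
a $(d,\Phi,r,\epsilon)$-fibration $h\colon(V,B_V)\to(Z,H)$ and an integral divisor
$J\ge0$ on $V$ such that:
\begin{enumerate}
\item $V$ is $\bQ$-factorial, and $(V,B_V)$ is isomorphic in codimension one to $(X,B)$
over $Z$;
\item $J$ is nef and big over $Z$;
\item over a smooth open set $U\subset Z$ whose complement has codimension at least
two, $J\sim lA_V-h^*\mu$ for a bounded integer $l\ge1$ and a divisor $\mu$ on $U$;
\item there is a very ample $\Lambda$ on $V$ such that $\Lambda^d$ and
$\Supp B_V\cdot\Lambda^{d-1}$ are bounded, and $\Lambda-J$ and $\Lambda-h^*H$ are
pseudo-effective.
\end{enumerate}
In particular $(V,B_V+J+h^*H)$ is log bounded.
\end{thm}

\subsection{Generation of direct images}
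The first lemma turns a section of some multiple of a divisor into many sections of the
divisor itself, at the cost of a twist that depends only on the general fiber and on
$d,r$.

\begin{lem}\label{lem:generation}
Let $f\colon(X,B)\to(Z,H)$ be a $(d,\Phi,r,\epsilon)$-fibration and $L$ a
$\bQ$-effective integral divisor on $X$. Let $q\ge1$ be an integer such that
$(F,B_F+\frac1qD)$ is klt whenever $0\le D\sim_{\bQ}L_F$. Then for every integer
$c\ge q(r+d+1)$, the sheaf $f_*\cO_X(L)\otimes\cO_Z(cH)$ is generated by global
sections at the generic point of $Z$.
\end{lem}

\begin{proof}
Choose $0\le D\sim_{\bQ}L$ and $0\le R\sim_{\bQ}rH-N$, and put
$\Delta=B+\frac1qD+f^*R$. Then $(X,\Delta)$ is klt over the generic point of $Z$, and
$q(K_X+\Delta)\sim_{\bQ}L+qrf^*H$. Let $\pi\colon W\to X$ be a log resolution of
$\Supp\Delta\cup\Supp L$. Put $g=f\circ\pi$, write $K_W+\Delta'=\pi^*(K_X+\Delta)$, and
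set
\[
\Theta=\Delta'-\tfrac1q\{\pi^*L\},\qquad
L'=\lfloor\pi^*L\rfloor-q\lfloor\Theta\rfloor .
\]
The pair $(W,\{\Theta\})$ is klt, and
\[
L'+q(r+1)g^*H\sim_{\bQ}q\bigl(K_W+\{\Theta\}+g^*H\bigr).
\]
By Theorem \ref{thm:PS}, $g_*\cO_W(L')\otimes\cO_Z(cH)$ is globally generated.

Since $\pi_*L'=L-q\lfloor\Delta\rfloor\le L$, we have
$g_*\cO_W(L')\subset f_*\cO_X(L)$. Over the generic point of $Z$ we have
$\lfloor\Theta\rfloor\le0$, so $L'\ge\lfloor\pi^*L\rfloor$ there and the inclusion is an
equality.
\end{proof}

\subsection{Wronskians}
The second lemma is elementary and assumes nothing about singularities beyond
normality. We regard the sections of $\cO_X(D)$ as rational functions.

\begin{lem}\label{lem:wronskian}
Let $f\colon X\to U$ be a contraction, and $A$ a Weil divisor on $X$ such that
$E=f_*\cO_X(A)$ is locally free of rank $\rho\ge1$. Let $P\ge0$ be a Weil divisor such
that $H^0(X,\cO_X(P))$ contains a transcendence basis $x_1,\dots,x_d$ of $k(X)$ over
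$k$, with $x_{n+1},\dots,x_d\in k(U)$. Then
\[
\bigl|\,\rho A-f^*\det E+\rho^2(K_X+2dP)\,\bigr|\ne\emptyset .
\]
\end{lem}

\begin{proof}
Let $\partial_i=\partial/\partial x_i$ for $1\le i\le n$. These derivations of $k(X)$
commute and form a basis of the derivations over $k(U)$. Their common kernel is $k(U)$,
because $k(U)$ is algebraically closed in $k(X)$ and the characteristic is zero. For a
multi-index $I$ we write $\partial^I$ for the corresponding operator of order $|I|$.

\step{1}We bound the poles of the operators $\partial^I$.

Put $\omega=\dd x_1\wedge\dots\wedge\dd x_d$ and $R=\Div(\omega)+2dP\sim K_X+2dP$. The
poles of each $\dd x_j$ are bounded by $2P$, so $R\ge0$. Let $\Gamma$ be a prime
divisor on $X$, with local ring $\cO_\Gamma$, and let $a=\mult_\Gamma R$. The identity
\[
(\partial_iu)\,\omega=\dd x_1\wedge\dots\wedge\dd x_{i-1}\wedge\dd u\wedge
\dd x_{i+1}\wedge\dots\wedge\dd x_d
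\]
shows that $\ord_\Gamma\partial_iu\ge-a$ for $u\in\cO_\Gamma$. If $a=0$, then
$\partial_i$ preserves $\cO_\Gamma$. If $a\ge1$, the Leibniz rule shows that
$\partial_i$ lowers the order of any rational function by at most $a+1\le2a$. In both
cases
\begin{equation}\label{eq:poles}
\ord_\Gamma\partial^Iu\ge-2|I|\mult_\Gamma R\qquad\text{for all }u\in\cO_\Gamma .
\end{equation}

\step{2}We construct a nonzero Wronskian.

Let $\bu=(u_1,\dots,u_\rho)$ be a $k(U)$-basis of the generic stalk of $E$, which is a
subspace of $k(X)$. Let $S_j\subset k(X)^\rho$ be the $k(X)$-span of the vectors
$\partial^I\bu$ with $|I|\le j$.

We claim that $\bigcup_jS_j=k(X)^\rho$. Otherwise there is a nonzero
$\mathbf y\in k(X)^\rho$ with $\mathbf y\cdot\partial^I\bu=0$ for all $I$. Choose it
with as few nonzero entries as possible, one of them equal to $1$. Differentiating
shows that $\partial_i\mathbf y$ satisfies the same equations. It has fewer nonzero
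entries, so it vanishes. Hence $\mathbf y\in k(U)^\rho$, and then
$\mathbf y\cdot\bu=0$ is a contradiction.

If $S_j=S_{j+1}$, then $S_j$ is stable under all $\partial_i$ and so equals
$k(X)^\rho$. Therefore $\dim S_j\ge\min\{j+1,\rho\}$. Choose $I_1,\dots,I_\rho$, of
nondecreasing order, such that for each $j$ the vectors $\partial^{I_s}\bu$ with
$|I_s|\le j$ form a basis of $S_j$. Then $|I_s|\le s-1$, so $2\sum_s|I_s|\le\rho^2$.

For $\mathbf w\in k(X)^\rho$ let $\Wr(\mathbf w)$ be the determinant with rows
$\partial^{I_s}\mathbf w$. Then $\Wr(\bu)\ne0$. For $g\in k(X)$ the Leibniz rule gives
$\partial^I(g\bu)\equiv g\,\partial^I\bu$ modulo $S_{|I|-1}$, where $S_{-1}=0$. As the
$\partial_i$ are $k(U)$-linear, it follows that
\begin{equation}\label{eq:weight}
\Wr(g\,\bu\,T)=g^\rho\det(T)\Wr(\bu)\qquad
\text{for }g\in k(X),\ T\in\mathrm{GL}_\rho(k(U)).
\end{equation}

\step{3}We show that $\Wr(\bu)$ is the required section.

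Represent $\det E$ by the divisor $\lambda$ of its rational section
$u_1\wedge\dots\wedge u_\rho$. Given $\Gamma$, choose $g$ with
$\ord_\Gamma g=\mult_\Gamma A$, and choose $T$ such that $\bu T$ is a basis of $E$ at
the generic point of $f(\Gamma)$. Near that point $\lambda=-\Div(\det T)$. The entries
of $g\,\bu\,T$ lie in $\cO_\Gamma$, so \eqref{eq:weight} and \eqref{eq:poles} give
\[
\mult_\Gamma\bigl(\Div\Wr(\bu)+\rho A-f^*\lambda\bigr)
=\ord_\Gamma\Wr(g\,\bu\,T)\ge-\rho^2\mult_\Gamma R .
\]
Thus $\Div\Wr(\bu)+\rho A-f^*\lambda+\rho^2R\ge0$.
\end{proof}

\subsection{A criterion for boundedness}
For an effective divisor that is nef over the base, two intersection numbers are enough
to bound the total space.

\begin{prop}\label{prop:criterion}
Fix $d,\Phi,r,\epsilon$ and $w>0$. Let $f\colon(X,B)\to(Z,H)$ be a
$(d,\Phi,r,\epsilon)$-fibration and $J\ge0$ an integral divisor that is nef over $Z$.
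Assume that
\[
1\le J_F^n\le w,\qquad\text{and}\qquad
J^{n+1}\cdot(f^*H)^{e-1}\le w\quad\text{if }e\ge1.
\]
Then:
\begin{enumerate}
\item there is a very ample $\Lambda$ such that $\Lambda^d$ and
$\Supp B\cdot\Lambda^{d-1}$ are bounded, and $\Lambda-J$ and $\Lambda-f^*H$ are
pseudo-effective;
\item $(X,B+\frac1qJ)$ is klt for a bounded $q\in\bN$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $e$. If $e=0$, apply Lemma \ref{lem:absolute} with $P=J$.

Let $e\ge1$, and take $G\to Z'$ as in \S\ref{sec:cut}. The divisor $J_G$ satisfies the
hypotheses, so $(G,B_G+\frac1pJ_G)$ is klt for a bounded $p\in\bN$. We may assume that
$pB$ has integer coefficients. By inversion of adjunction
\cite[Theorem 5.50]{KM98}, $(X,B+\frac1pJ)$ is klt near $G$. The image of its non-klt
locus is closed in $Z$ and misses the ample divisor $Z'$, so it is finite. By Lemma
\ref{lem:cone}, the divisors
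\[
K_X+B+2df^*H\qquad\text{and}\qquad K_X+B+\tfrac1pJ+2df^*H
\]
are nef. Define the integral divisor
\[
P=J+p\,(K_X+B+3df^*H).
\]
Then $P-J$ and $P-f^*H$ are nef.

Put $a_j=P^{n+j}\cdot(f^*H)^{e-j}$ for $0\le j\le e$. We have
$a_j\ge a_0=J_F^n\,H^e\ge1$, so $P$ is nef and big. Moreover
\begin{align*}
a_1&=J^{n+1}\cdot(f^*H)^{e-1}+(n+1)\,p\,J_F^n\,\bigl((N+3dH)\cdot H^{e-1}\bigr)\\
&\le w+(n+1)\,p\,w\,(r+3d)\,r .
\end{align*}
The sequence $(a_j)$ is log concave by the Khovanskii--Teissier inequalities
\cite[\S1.6]{Laz04}. Hence $P^d=a_e\le a_1^e/a_0^{e-1}\le a_1^e$ is bounded.

Let $B'=B+\frac12f^*H'$ for a general $H'\in|6dH|$. The pair $(X,B')$ is $\epsilon$-lc
with coefficients in $\Phi\cup\{\frac12\}$, and $K_X+B'$ is nef. Also
$P-(K_X+B')\sim_{\bQ}J+(p-1)(K_X+B')$ is pseudo-effective. Lemma \ref{lem:absolute},
applied to $(X,B')$ and $P$, gives both (1) and (2).
\end{proof}

\subsection{Log boundedness in codimension one}

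\begin{proof}[Proof of Theorem \ref{thm:codim1}]
We construct $J$ on $X$ and then make it nef over $Z$.

\step{1}We fix the constants and normalize the polarization.

Replace $X$ by a small $\bQ$-factorialization, so that $A$ is nef and big over $Z$. By
Theorem \ref{thm:birkar}(1), after replacing $A$ by a bounded multiple and enlarging
$v$, we may assume that $|A_F|$ is birational. Then $1\le A_F^n\le v$. Let $\rho$ be
the rank of $E=f_*\cO_X(A)$. The image of $F$ in $\mathbb P^{\rho-1}$ is nondegenerate,
of dimension $n$ and degree at most $v$, so $\rho\le v+n$.

Lemma \ref{lem:absolute}, applied to $(F,B_F)$ and $\rho A_F$, gives a bounded $q$ such
that $(F,B_F+\frac1qD)$ is klt for every $D\ge0$ that is $\bQ$-linearly equivalent to
$A_F$ or to $\rho A_F$. Put
\[
c=q(r+2d+1),\qquad b=2d\rho^2 .
\]
Let $U\subset Z$ be the open set where $Z$ is smooth and $E$ is locally free. Its
complement has codimension at least two, since $Z$ is normal and $E$ is torsion-free.
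On $X_U=f^{-1}(U)$ define
\[
L=\rho A-f^*\det(E|_U).
\]
Let $t\ge0$ be the least integer such that $L+tf^*H$ is $\bQ$-effective on $X_U$. It
exists because $L$ has sections on the generic fiber and $H$ is ample.

\step{2}We bound $t$ and construct $J$.

Extend $L$ to an integral divisor $\overline L$ on $X$, giving large coefficients to
the finitely many prime divisors in $X\setminus X_U$. Then $\overline L+tf^*H$ is
$\bQ$-effective on $X$. By Lemma \ref{lem:generation}, the global sections of
$L+(t+c)f^*H$ on $X_U$ span its sections on the generic fiber, so they define a
birational map of that fiber. Choose a member of $|L+(t+c)f^*H|$ on $X_U$, and let $J$
be its closure in $X$.

The functions in $H^0(X_U,\cO(J))$ generate $k(X)$ over $k(Z)$, and those in
$H^0(Z,\cO(H))$ generate $k(Z)$ over $k$. Hence Lemma \ref{lem:wronskian} applies to
$X_U\to U$ with $P=J+f^*H$. It shows that on $X_U$
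\[
(b+1)L+b(t+c+1)f^*H+\rho^2K_X
\]
is linearly equivalent to an effective divisor. Now
$rf^*H-K_X\sim_{\bQ}f^*(rH-N)+B$ is $\bQ$-effective, and $\rho^2\le b$. Therefore
\[
L+\frac b{b+1}\,(t+c+r+1)\,f^*H
\]
is $\bQ$-effective on $X_U$. By minimality, either $t=0$ or
$t-1<\frac b{b+1}(t+c+r+1)$. In both cases
\[
t\le b(c+r+2).
\]

\step{3}We bound the two intersection numbers in Proposition \ref{prop:criterion}.

First, $1\le J_F^n=\rho^nA_F^n\le\rho^nv$. Assume $e\ge1$. Let $C$ be the intersection
of $e-1$ general members of $|H|$, a smooth projective curve contained in $U$, and let
$Y=f^{-1}(C)$. By \S\ref{sec:cut}, $(Y,B_Y)\to(C,H_C)$ is an
$(n+1,\Phi,r+d,\epsilon)$-fibration, and $\deg H_C\le r$. We have
$f_*\cO_Y(A_Y)=E|_C$. Indeed, at each cut $\cO_X(A)|_G=\cO_G(A_G)$ because $G$ is
general, and $R^1f_*\cO_X(A-G)=0$ by relative Kawamata--Viehweg vanishing.

Let $s$ be the largest integer such that
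\[
(A_Y-sF)^{n+1}=A_Y^{n+1}-(n+1)\,s\,A_F^n>0 .
\]
By the same vanishing theorem, the positive multiples of $A_Y-sF$ have no higher direct
images on $C$, and hence no cohomology in degrees $\ge2$. So $h^0\ge\chi>0$ for large
divisible multiples, and $A_Y-sF$ is $\bQ$-effective. By Lemma \ref{lem:generation} the
bundle $E|_C\otimes\cO_C(cH_C-sz)$, where $z=f(F)$, is generically generated by global
sections. Its degree is therefore nonnegative. Together with the maximality of $s$ this
gives
\[
\rho s-\deg E|_C\le\rho cr,\qquad A_Y^{n+1}\le(n+1)(s+1)A_F^n .
\]
Since $J_Y\equiv\rho A_Y+\bigl((t+c)\deg H_C-\deg E|_C\bigr)F$, we obtain
\begin{align*}
J^{n+1}\cdot(f^*H)^{e-1}=J_Y^{n+1}
&\le(n+1)\rho^nA_F^n\bigl(\rho(s+1)-\deg E|_C+(t+c)r\bigr)\\
&\le(n+1)\rho^nv\bigl(\rho(cr+1)+(t+c)r\bigr),
\end{align*}
which is bounded.

\step{4}We make $J$ nef over $Z$.

Take a rational $\beta>0$ with $(X,B+\beta J)$ klt, and run a
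$(K_X+B+\beta J)$-MMP over $Z$ with scaling. As $J$ is big over $Z$, it ends with a
$\bQ$-factorial minimal model $h\colon V\to Z$ by \cite{BCHM10}. Each step is
$J$-negative and $(K_X+B)$-trivial. In particular $(V,B_V)$ is $\epsilon$-lc,
$K_V+B_V\sim_{\bQ}h^*N$, and $J_V$ is nef and big over $Z$.

Over $U$ the divisor $J$ is already relatively nef, so the MMP is an isomorphism over
$U$. A contracted divisor would be a component of $J$ lying over $Z\setminus U$, and
$J$ has no such component. This proves (1)--(3), with $J_V$ in the role of $J$ and
$\mu=\det(E|_U)-(t+c)H|_U$. The two numbers of Step 3 are computed over $U$, so they do
not change. Proposition \ref{prop:criterion} now gives (4).
\end{proof}

\section{Fibrations whose general fibers have arbitrary irregularity}\label{sec:full}

It remains to recover $X$ from $V$ as the ample model of $A_V$ over $Z$. We follow the
plan of \cite[\S5]{JJZ}. There the irregularity hypothesis serves to turn a numerical
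equivalence into a $\bQ$-linear one, and Theorem \ref{thm:codim1}(3) makes that
unnecessary.

\subsection{Families of fibrations}\label{sec:families}
Let $\cP$ be a set of $(d,\Phi,r,\epsilon)$-fibrations $h\colon(V,B_V)\to(Z,H)$ with
$V$ $\bQ$-factorial, each equipped with a reduced divisor $\Theta\supset\Supp B_V$.
Assume that each $V$ has a very ample $\Lambda$ with $\Lambda^d$ and
$\Theta\cdot\Lambda^{d-1}$ bounded and $\Lambda-h^*H$ pseudo-effective.

The graphs of the morphisms $h$ then have bounded degree. Hilbert schemes give
projective morphisms $\cV\to\cZ\to T$ with $T$ of finite type, a line bundle on $\cZ$,
and a closed set $\Xi\subset\cV$, such that each $(V\to Z,\cO_Z(H),\Theta)$ is the fiber
over a closed point of $T$. Call these points \textit{marked}.

To prove a boundedness statement for $\cP$, we may assume by Noetherian induction that
$T$ is a smooth variety in which the marked points are dense. Finitely many times, we
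may also shrink $T$, replace it by a finite cover, or split $\cP$ into finitely many
subsets. We use these reductions freely. Thus $\cV\to\cZ$ is a contraction of normal
varieties, flat over $T$, and the components of $\Xi$ restrict to the components of
$\Theta$. Since $\Phi$ is finite, we may assume that one divisor $\cB$ supported on
$\Xi$ restricts to all the $B_V$. The next lemma is standard; compare
\cite[\S2]{Zhu26}.

\begin{lem}\label{lem:family}
After shrinking $T$, the components of $\Xi$ are $\bQ$-Cartier, $(\cV,\cB)$ is klt, and
$K_{\cV}+\cB\sim_{\bQ,\cZ}0$.
\end{lem}

\begin{proof}
Let $\cD$ be $K_{\cV}$ or a component of $\Xi$. By Lemma \ref{lem:index} there is a
fixed $I$ such that $I\cD_t$ is Cartier for every marked $t$. For general $t$ we have
$\cO_{\cV}(I\cD)|_{\cV_t}=\cO_{\cV_t}(I\cD_t)$. By Nakayama's lemma $I\cD$ is Cartier
along a general marked fiber, hence everywhere after shrinking $T$. A log resolution of
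$(\cV,\cB)$ restricts to a log resolution of a general marked fiber, so $(\cV,\cB)$ is
klt after shrinking again.

The points of $\cZ$ over which $K_{\cV}+\cB$ is not numerically trivial form a
constructible set. Its image in $T$ contains no marked point, so it is not dense.
Remove the closure of this image and apply Theorem \ref{thm:mmp}(1).
\end{proof}

\subsection{Vertical divisors}
The following lemma deals with bases that are not $\bQ$-factorial. The chain of
contractions in its proof is taken from \cite[Lemma 5.1]{JJZ}.

\begin{lem}\label{lem:base}
For each member of $\cP$ there is $S\in|aH|$, with $a$ bounded in terms of $\cP$, such
that:
\begin{enumerate}
\item $h^*S$ contains every prime divisor whose image in $Z$ has codimension at least
two;
\item every Weil divisor on $Z$ is the sum of a $\bQ$-Cartier $\bQ$-divisor and a
$\bQ$-divisor supported on $S$.
\end{enumerate}
\end{lem}

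\begin{proof}
A proper closed subset of $Z$ of bounded degree lies on a member of $|aH|$ with $a$
bounded. So it suffices to find such a subset for each of (1) and (2). For (1), take
the locus over which $h$ has fibers of dimension greater than $n$. It is the fiber of a
fixed closed subset of $\cZ$.

For (2), apply Theorem \ref{thm:mmp}(2) over the geometric generic point of $T$ and
spread out. After the reductions of \S\ref{sec:families}, each $Z$ carries a klt
boundary $\Delta$ such that, for one fixed integer $p\ge2$, the divisor
$p(K_Z+\Delta)$ is Cartier and $pH\pm(K_Z+\Delta)$ are ample. Put
$\Delta'=\Delta+\frac12H'$ for a general $H'\in|2pH|$. Then $(Z,\Delta')$ is
$\frac1p$-lc with nonzero coefficients at least $\frac1p$, and both $K_Z+\Delta'$ and
$2pH-(K_Z+\Delta')$ are ample.

A small modification of $Z$ is of Fano type over $Z$. By the cone and contraction
theorems, a small $\bQ$-factorialization therefore splits into extremal contractions
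\[
Z_m\to Z_{m-1}\to\dots\to Z_0=Z .
\]
Apply Lemma \ref{lem:absolute} on $Z_i$ to the transform of $\Delta'$ and to $2pH_i$,
where $H_i$ is the pullback of $H$. We get a very ample $\Lambda_i\ge0$ with
$\Lambda_i^e$ bounded and $\Lambda_i-H_i$ pseudo-effective, so
$\Lambda_i\cdot H_i^{e-1}\le\Lambda_i^e$ is bounded. The number $m$ is bounded too, being
at most the Picard number of the bounded variety $Z_m$. Finally,
\[
\Pic(Z_i)_{\bQ}=\Pic(Z_{i-1})_{\bQ}\oplus\bQ\Lambda_i,\qquad
\Cl(Z)_{\bQ}=\Pic(Z_m)_{\bQ}.
\]
So the union of the images of $\Lambda_1,\dots,\Lambda_m$ is the required subset.
\end{proof}

\subsection{Log boundedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each fibration take $h\colon V\to Z$, $J$, $U$, $l$ and $\mu$ from Theorem
\ref{thm:codim1}.

\step{1}We express $A_V$ by divisors with bounded support.

Take $S$ from Lemma \ref{lem:base}, and let $D_1,\dots,D_s$ be the components of
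$h^*S$. Write the closure of $\mu$ as $\mu_1+\mu_2$, with $\mu_1$ $\bQ$-Cartier and
$\mu_2$ supported on $S$. Then $lA_V-J-h^*\mu_1$ is $\bQ$-linearly equivalent to a
divisor that equals $h^*\mu_2$ over $U$. By Lemma \ref{lem:base}(1), this divisor is
supported on $h^*S$. Adding a large multiple of $h^*S$ gives
\[
lA_V\sim_{\bQ,Z}J+\textstyle\sum_ia_iD_i,\qquad a_i\in\bQ^{\ge0}.
\]
The $a_i$ need not be bounded. Since $A$ is ample over $Z$ and $V\dashrightarrow X$ is
an isomorphism in codimension one, $X$ is the ample model of $J+\sum a_iD_i$ over $Z$.

\step{2}We find finitely many candidates for $X$ in a family.

Apply \S\ref{sec:families} and Lemma \ref{lem:family} with
$\Theta=\Supp(B_V+J+h^*H+h^*S)$. The number $s$ and the coefficients of $J$ are bounded.
So we may assume that $J$ and the $D_i$ are the restrictions of fixed effective
$\bQ$-Cartier divisors $\cJ$ and $\cD_i$ on $\cV$.

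The image of $\cD_i$ does not contain a marked fiber of $\cZ\to T$, so $\cD_i$ is
vertical over $\cZ$. The divisor $\cJ$ is nef and big on the fibers over a dense set of
closed points of $\cZ$. Hence it is nef with positive top self-intersection on the
generic fiber of $\cV\to\cZ$, and so it is big over $\cZ$.

For a small rational $\beta>0$ the boundaries
\[
\Delta=\cB+b_0\cJ+\textstyle\sum_ib_i\cD_i,\qquad(b_0,\dots,b_s)\in[0,\beta]^{s+1},
\]
are klt. If $b_0>0$, then $K_{\cV}+\Delta$ is big over $\cZ$. If $b_0=0$, it is
$\bQ$-linearly trivial over a dense open subset of $\cZ$. By Theorem \ref{thm:mmp}(3)
and (4), these pairs have only finitely many ample models over $\cZ$. Let
$\cV\dashrightarrow\cX_j$ be those that occur with $b_0>0$; they are birational
contractions.

Take a common resolution $\pi\colon\cW\to\cV$, $\pi_j\colon\cW\to\cX_j$. Shrink $T$ so
that the fibers of $\cW$ and of each $\cX_j$ over $T$ are normal varieties, $\pi$ and
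the $\pi_j$ are birational on them, and the $\pi_j$-exceptional divisors restrict to
exceptional divisors. None of these choices depends on the $a_i$.

\step{3}We identify $X$ with a fiber.

Let $t$ be the marked point of a given fibration, and put $\cG=\cJ+\sum a_i\cD_i$ with
its coefficients $a_i$. For small rational $\gamma>0$ the boundary $\cB+\gamma\cG$ is
one of those in Step 2, and $K_{\cV}+\cB+\gamma\cG\sim_{\bQ,\cZ}\gamma\cG$. So for some
$j$ we have
\[
\pi^*\cG=\pi_j^*\cG_j+\cE,
\]
where $\cG_j$ is ample over $\cZ$ and $\cE\ge0$ is $\pi_j$-exceptional. Restricting to
$\cW_t$ shows that $(\cX_j)_t$ is the ample model of $\cG_t=J+\sum a_iD_i$ over $Z$. By
Step 1, $X\cong(\cX_j)_t$, compatibly with the maps from $V$.

Under this isomorphism $\Supp(B+f^*H)$ lies in the fiber of the fixed closed set
$\pi_j(\pi^{-1}\Xi)$, which is a proper closed subset of $(\cX_j)_t$. Hence
$(X,B+f^*H)$ is log bounded.
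\end{proof}

\end{document}
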